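\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\q{\frac{1}{2}}
\def\e{\varepsilon}
\def\les{\lesssim}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}

\newtheorem{t1}{Theorem}
\newtheorem{l1}{Lemma}
\newtheorem{p1}{Proposition}

\begin{document}

\title[Subcritical Schr\"odinger Maps]{A short proof of subcritical well-posedness for Schr\"odinger Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bejenaru's theorem that the Schr\"odinger maps equation on $\R^n$, $n \geq 2$, is locally well-posed for small data in $H^s$, $s>\frac n2$. The iteration takes place in an ordinary Bourgain space, intersected with the energy and local smoothing spaces.
\end{abstract}

\maketitle

\section{Introduction}

Harmonic maps from $\R^n$ to $\mathbb{S}^2$ are the critical points of the Dirichlet energy, and Schr\"odinger maps are the trajectories of its Hamiltonian flow. In a stereographic coordinate $z$ this flow reads
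\[
iz_t-\Delta z=-\frac{2\bar z}{1+|z|^2}(\nabla z)^2, \qquad (\nabla z)^2=\sum_{j=1}^n(\partial_j z)^2 .
\]
It is a special case of the problem
\begin{equation} \label{E}
\begin{cases}
iu_t-\Delta u=\cN(u):=Q(u,\bar u)(\nabla u)^2, \\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
where $Q$ is analytic in a neighborhood of the origin in $\C^2$. The scale invariant Sobolev exponent is $\frac n2$, and Bejenaru \cite{be1} solved \eqref{E} at every higher regularity.

\begin{t1}[Bejenaru] \label{T}
Let $n\geq 2$, $s>\frac n2$ and $T>0$. There is $\delta>0$ such that each $u_0 \in H^s$ with $\|u_0\|_{H^s}<\delta$ gives rise to exactly one solution $u\in C([0,T];H^s)\cap Z^s$ of \eqref{E}. The map $u_0\mapsto u$ is Lipschitz from this ball to $C([0,T];H^s)\cap Z^s$.
\end{t1}

Here $Z^s$ is the space of \cite{be1}, which we recall in section \ref{ys}. A function on $\R^n\times[0,T]$ is said to belong to a space of functions on $\R^{n+1}$ if one of its extensions does. Our purpose is to give a simple proof of Theorem \ref{T}.

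The main obstacle is a logarithmic divergence in the $X^{s,b}$ estimates when a very low frequency meets a high one. In \cite{be1} it is removed by norms built on wave packets. The proof there also needs refined convolution estimates for measures on paraboloids and a case analysis in three modulations. Independently, Ionescu and Kenig \cite{ik1} treated $s>\frac{n+1}2$ in a sum of a Besov type Bourgain space and of local smoothing spaces in many directions.

Later work reached the critical exponent. Small data in $\dot B^{n/2}_{2,1}$ were treated for $n\geq3$ in \cite{ik2} and \cite{be2}, and for $n=2$, with angular regularity, in \cite{gu}. The results of \cite{bikt} in $\dot H^{n/2}$ and of \cite{do} cover all $n\geq 2$; they rely on gauges, hence on the geometric form of $Q$. Recently Bejenaru \cite{be3} gave a proof in $\dot B^{n/2}_{2,1}$ for all $n\geq2$ in the stereographic coordinate. It uses the bilinear restriction theory below $L^2$ and the space $V^2_\Delta$, augmented by three further structures. Our argument does not recover these scale invariant results. It uses the gap $s-\frac n2$ to dispense with their machinery.

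We now outline the proof. Let $L=i\partial_t-\Delta$, $\cL=L+i$ and $R=\cL^{-1}$. The null structure is expressed by the Leibniz rule
\begin{equation} \label{null}
2\nabla u\cdot\nabla v=u\,\cL v+v\,\cL u-\cL(uv)-iuv .
\end{equation}
In view of \eqref{null}, the nonlinear analysis reduces to finding a space $F^s$ with two properties:
\begin{itemize}
\item ({\it algebra property})
\begin{equation} \label{A}
\|uv\|_{F^s}\les\|u\|_{F^s}\|v\|_{F^s};
\end{equation}
\item ({\it multiplier property})
\begin{equation} \label{M}
\|R(u\,\cL v)\|_{F^s}+\|R(\bar u\,\cL v)\|_{F^s}\les\|u\|_{F^s}\|v\|_{F^s}.
\end{equation}
\end{itemize}
We take for $F^s$ the Bourgain space $X^{s-\eta,\q+\eta}$, with $\eta>0$ small, intersected with the energy and local smoothing spaces at regularity $s$.

This choice is the source of the simplification. At frequency $\lambda$, the weight of $X^{s-\eta,\q+\eta}$ agrees with that of $X^{s,\q}$ at modulation $\lambda$, which is the modulation created by a factor of frequency $1$. Above this threshold the exponent $\q+\eta$ makes all sums converge. Below it the norm is too weak, but there we need only the $L^2$ norm of $\cL v$, which is governed by the largest modulation. Indeed, in \eqref{M} the function $\cL v$ comes multiplied by $u$, and this multiplication carries $L^2$ into the dual of the local smoothing space. As a result \eqref{A} and \eqref{M} follow from three dyadic estimates of a few lines each. We need no separate space for the forcing term, no angular decomposition and no bilinear estimate for free waves.

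The other ingredients are known. The reduction to an algebra and a multiplier property comes from wave maps, see \cite{km} and \cite{ta}, and a version of it is used in \cite{be1}. The null structure of \eqref{E} was found in \cite{be1}, and it is exploited through the Leibniz rule in \cite{ik2}. Pairing local smoothing with a maximal function estimate is the method of Kenig, Ponce and Vega \cite{kpv}; for the directional norms see \cite{lp} and \cite{ik1}. The papers \cite{ik1} and \cite{ik2} are the closest to this one, and we borrow from them the operator $L+i$ and the kernel bounds in Lemma \ref{lmax}. Norms that trade derivatives for modulation were used in a similar spirit by Molinet and Pilod \cite{mp} for the Benjamin--Ono equation.

Section \ref{ds} defines $F^s$, section \ref{lin} contains the linear estimates, and section \ref{bes} proves \eqref{A} and \eqref{M}. In section \ref{fix} we deduce existence, Lipschitz dependence, and uniqueness in a class which contains $Z^s$. The space $Z^s$ plays no part in these arguments. In section \ref{ys} we check that the solution belongs to it, so as to obtain Theorem \ref{T} exactly as stated.

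\section{Notations and Definitions} \label{ds}

Fix $r\in(\frac n2,s)$, and then $\eta\in(0,\frac14)$ so small that
\begin{equation} \label{par}
\frac n2+6\eta<r<s-2\eta, \qquad \frac r2+\eta<\Big\lfloor\frac r2\Big\rfloor+1 .
\end{equation}
Set $b=\q+\eta$. The exponent $r$ is needed only for uniqueness. Implicit constants may depend on $n,s,r,\eta,T$ and $Q$. The letters $\kappa,\lambda,\mu,d$ denote dyadic numbers $1,2,4,\dots$, and $\|\cdot\|_2$ is the norm of $L^2(\R^{n+1})$.

Let $(\xi,\tau)$ be dual to $(x,t)$. We call $\rho=(\tau^2+|\xi|^4)^{1/4}$ the frequency and $\sigma=\tau-|\xi|^2$ the modulation. The symbol of $L$ is $-\sigma$. As in \cite{be1}, the Bourgain norms are
\[
\|u\|_{X^{s,\beta}}=\|\langle\rho\rangle^s\langle\sigma\rangle^\beta\hat u\|_2,
\]
so that $R$ is an isometry from $X^{s,\beta-1}$ to $X^{s,\beta}$. Let $U(t)=e^{-it\Delta}$. Since $\langle\rho\rangle^2\approx\langle\xi\rangle^2+\langle\sigma\rangle$, for $s\geq0$ we have
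\begin{equation} \label{int}
\|u\|_{X^{s,\beta}}\approx\|U(-t)u\|_{H^\beta_tH^s_x}+\|U(-t)u\|_{H^{\beta+s/2}_tL^2_x}.
\end{equation}

Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $p_1=\chi(\rho)$ and $p_\lambda=\chi(\rho/\lambda)-\chi(2\rho/\lambda)$ for $\lambda\geq2$, and define $u_\lambda$ by $\hat u_\lambda=p_\lambda\hat u$. The kernels of these multipliers are bounded in $L^1$. We denote by $u^{(d)}$, $u^{\leq D}$ and $u^{>D}$ the sharp Fourier restrictions of $u$ to the sets $d\leq\langle\sigma\rangle<2d$, $|\sigma|\leq D$ and $|\sigma|>D$. We also write
\[
\|u\|_{B_1}=\sum_d d^{\q}\|u^{(d)}\|_2, \qquad \|u\|_{B_\infty}=\sup_d d^{\q}\|u^{(d)}\|_2 .
\]

For $1\leq j\leq n$ let $L_j^{p,q}=L^p_{x_j}L^q_{x',t}$, where $x'$ collects the other space variables. The maximal function norm, the dual smoothing norm and the smoothing norm are
\[
\|a\|_M=\max_j\|a\|_{L_j^{2,\infty}}, \qquad \|h\|_N=\max_j\|h\|_{L_j^{1,2}},
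\]
\[
\|v\|_S=\sup\Big\{\Big|\iint v\bar h\,dxdt\Big| : h\in L^2,\ \|h\|_N\leq1\Big\}.
\]
They are invariant under translations and conjugation. H\"older's inequality gives $\|v\|_S\leq\|v\|_{L_j^{\infty,2}}$ for every $j$. For $a\in L^\infty$ and $g,v\in L^2$ it also gives the first of the inequalities
\begin{equation} \label{hol}
\|ag\|_N\leq\|a\|_M\|g\|_2, \qquad \|av\|_2\leq\|a\|_M\|v\|_S,
\end{equation}
and the second follows by duality.

Our space $F^s$ is the Banach space of those $u\in L^2$ for which
\[
\|u\|_{F^s}^2=\sum_\lambda\lambda^{2s}\|u_\lambda\|_{F_\lambda}^2
\]
is finite, where
\[
\|v\|_{F_\lambda}=\|v\|_2+\|v\|_{L^\infty_tL^2_x}+\lambda^{\q}\|v\|_S+\lambda^{-\eta}\|v\|_{X^{0,b}} .
\]
Each $u_\lambda$ is continuous with values in $L^2_x$ and has Fourier support in $|\xi|\leq2\lambda$. Since $s>0$, it follows that
\begin{equation} \label{emb}
F^s\subset C_b(\R;H^s)\cap X^{s,0}\cap X^{s-\eta,b}.
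\end{equation}
Moreover $\langle\sigma\rangle\les\lambda^2$ on the support of $p_\lambda$, so
\begin{equation} \label{Lu}
\|\cL u_\lambda\|_2\les\lambda^{2(1-b)}\|u_\lambda\|_{X^{0,b}}\leq\lambda\|u_\lambda\|_{F_\lambda}.
\end{equation}
As $s>1$, the operator $\cL$ is bounded from $F^s$ to $L^2$.

\section{Linear estimates} \label{lin}

We begin with the local smoothing estimate, in its resolvent form.

\begin{l1} \label{lsm}
Let $h\in L^2$ and $v=(L+id)^{-1}h$. Uniformly in $d$ and $\lambda$ we have
\begin{gather}
\|\partial_jv\|_{L_j^{\infty,2}}\les\|h\|_N, \label{s1}\\
\lambda^{\q}\|v_\lambda\|_S+\|v_\lambda\|_{L^\infty_tL^2_x}+d^{\q}\|v_\lambda\|_2\les\lambda^{-\q}\|h\|_N, \label{s2}\\
\|h_\lambda^{(d)}\|_2\les(d/\lambda)^{\q}\|h\|_N. \label{s3}
\end{gather}
\end{l1}

\begin{proof}
The Fourier transform in $(x',t)$ turns $L+id$ into $-\partial_j^2+\omega^2$, where $\omega^2=|\xi'|^2-\tau+id$ and $\operatorname{Re}\omega>0$. The Green function is $e^{-\omega|x_j|}/(2\omega)$, and its derivative is bounded by $\q$. Minkowski's inequality and Plancherel's theorem give \eqref{s1}.

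Next let $e=-\tau+i(d+|\xi|^2)$. The equation for $v$ can be written as $e\hat v=\hat h+(i-1)|\xi|^2\hat v$, hence
\[
\hat v_\lambda=\frac{p_\lambda}{e}\,\hat h+(i-1)\sum_j\frac{p_\lambda\xi_j}{e}\,\xi_j\hat v .
\]
We have $|e|\gtrsim\lambda^2$ on the support of $p_\lambda$. By parabolic rescaling, the kernels of $p_\lambda/e$ and $p_\lambda\xi_j/e$ have $L^1$ norms $O(\lambda^{-2})$ and $O(\lambda^{-1})$. We estimate the first term in $L_1^{\infty,2}$ by Bernstein's inequality in $x_1$, which costs a factor $\lambda$. We estimate the $j$-th term of the sum in $L_j^{\infty,2}$ by \eqref{s1}. This gives $\|v_\lambda\|_S\les\lambda^{-1}\|h\|_N$. Integrating the identity
\[
\q\,\partial_t\|v_\lambda\|_{L^2_x}^2+d\|v_\lambda\|_{L^2_x}^2=\operatorname{Im}\int h_\lambda\overline{v_\lambda}\,dx
\]
from $t=-\infty$, we obtain
\[
\|v_\lambda\|^2_{L^\infty_tL^2_x}+d\|v_\lambda\|_2^2\les\|h_\lambda\|_N\|v_\lambda\|_S\les\lambda^{-1}\|h\|_N^2 .
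\]
This proves \eqref{s2}. Finally $\|h_\lambda^{(d)}\|_2\les d\|v_\lambda\|_2$ by Plancherel's theorem, which gives \eqref{s3}.
\end{proof}

The output of each nonlinear interaction will be measured by one of the next two bounds.

\begin{p1} \label{pout}
a) For every $w\in X^{0,b}$,
\begin{equation} \label{o1}
\|w_\kappa\|_{F_\kappa}\les\min\big(\|w\|_{X^{0,b}},\ \kappa^{\q}\|w\|_2+\kappa^{-\eta}\|w\|_{X^{0,b}}\big).
\end{equation}
In particular $X^{s,b}\subset F^s$.

b) If $h=h^{\leq D}\in L^2$ and $D\geq\kappa$, then
\begin{equation} \label{o2}
\|Rh_\kappa\|_{F_\kappa}\les\kappa^{-b}D^\eta\|h\|_N .
\end{equation}
\end{p1}

\begin{proof}
a) The dual of \eqref{s3} and the Cauchy--Schwarz inequality in $\tau$ give
\[
\kappa^{\q}\|w_\kappa^{(d)}\|_S+\|w_\kappa^{(d)}\|_{L^\infty_tL^2_x}\les d^{\q}\|w^{(d)}\|_2 .
\]
Thus $\|w_\kappa\|_{F_\kappa}\les\|w\|_{B_1}+\kappa^{-\eta}\|w\|_{X^{0,b}}$. The $d$-th term of $\|w\|_{B_1}$ is at most $\min(d^{\q}\|w\|_2,d^{-\eta}\|w\|_{X^{0,b}})$. Hence $\|w\|_{B_1}$ is controlled by the right side of \eqref{o1}.

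b) We have $\kappa^{-\q}\leq\kappa^{-b}D^\eta$, so \eqref{s2} with $d=1$ controls the first three terms of the norm. For the last one we use \eqref{s3}:
\[
\kappa^{-\eta}\|h_\kappa\|_{X^{0,b-1}}\les\kappa^{-\eta}\sum_{d\leq2D}d^{b-1}(d/\kappa)^{\q}\|h\|_N\les\kappa^{-b}D^\eta\|h\|_N . \qedhere
\]
\end{proof}

A correction term removes the damping from $\cL$ and imposes the initial data. Fix $\psi\in C_c^\infty(\R)$ with $\psi=1$ on $[0,T]$. For $g\in H^s$ and $v\in F^s$ set
\[
E(g,v)=\psi(t)U(t)\Big(g-v(0)+\int_0^tU(-t')v(t')\,dt'\Big).
\]

\begin{l1} \label{ldata}
The function $u=v+E(g,v)$ satisfies $u(0)=g$, and $Lu=\cL v$ for $0<t<T$. Moreover
\begin{equation} \label{le}
\|E(g,v)\|_{F^s}\les\|E(g,v)\|_{X^{s,1}}\les\|g\|_{H^s}+\|v\|_{F^s}.
\end{equation}
\end{l1}

\begin{proof}
For $0<t<T$ we have $LE(g,v)=iv$, which gives the equation. The map $V\mapsto\psi(t)\int_0^tV$ is bounded from $H^\gamma_t$ to $H^{\gamma+1}_t$ for all $\gamma\geq0$: this is clear for integers, and follows in general by interpolation. By \eqref{int},
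\[
\|E(g,v)\|_{X^{s,1}}\les\|g-v(0)\|_{H^s}+\|v\|_{X^{s,0}} .
\]
We conclude by \eqref{emb} and Proposition \ref{pout} a).
\end{proof}

\section{Bilinear estimates in $F^s$} \label{bes}

This section is devoted to the following result.

\begin{t1} \label{bil}
The estimates \eqref{A} and \eqref{M} hold whenever $s>\frac n2+6\eta$.
\end{t1}

\subsection{Basic Estimates}

We use one non-endpoint Strichartz estimate, in its $X^{0,b}$ form \cite[Theorem 2.3 and Lemma 2.9]{tao}, together with its dual:
\begin{equation} \label{str}
\|v\|_{L^4_tL^q_x}\les\|v\|_{X^{0,b}}, \qquad \|f\|_{X^{0,-b}}\les\|f\|_{L^{4/3}_tL^{q'}_x}, \qquad q=\frac{2n}{n-1}.
\end{equation}
We also need a maximal function estimate, in which a small loss is acceptable.

\begin{l1} \label{lmax}
If $a=u_\mu$ or $a=\overline{u_\mu}$, then
\[
\|\hat a\|_{L^1}+\mu^{\q}\|a\|_M\les\mu^{\frac n2+\eta}\|u_\mu\|_{X^{0,b}}\leq\mu^{\frac n2+2\eta}\|u_\mu\|_{F_\mu}.
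\]
\end{l1}

\begin{proof}
We may take $a=u_\mu$. The bound for $\hat a$ is the Cauchy--Schwarz inequality. For the other bound we apply the $TT^*$ argument to the multiplier $\chi(|\xi|/2\mu)\langle\sigma\rangle^{-b}$. By Young's inequality it suffices to show that $\|kK\|_{L_j^{1,\infty}}\les\mu^{n-1+2\eta}$, where
\[
k(t)=\int e^{it\sigma}\langle\sigma\rangle^{-2b}d\sigma, \qquad K(x,t)=\int e^{i(x\cdot\xi+t|\xi|^2)}\chi^2(|\xi|/2\mu)\,d\xi .
\]
Since $2b>1$, we have $|k(t)|\les\langle t\rangle^{-1}$. If $|x|\geq16\mu|t|$, integration by parts gives $|K|\les\mu^n\langle\mu x\rangle^{-2}$. Otherwise $\langle\mu x\rangle\les\langle\mu^2t\rangle$, and we use the dispersive bound $|K|\les\mu^n\langle\mu^2t\rangle^{-n/2}$ and $n\geq2$. In both cases
\[
|K|\les\mu^n\langle\mu x\rangle^{-1-\eta}\langle\mu^2t\rangle^\eta .
\]
Therefore $|kK|\les\mu^{n+2\eta}\langle\mu x_j\rangle^{-1-\eta}$, and we integrate in $x_j$.
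\end{proof}

\subsection{Bilinear estimates on dyadic regions}

\begin{p1} \label{pdy}
Let $\mu\leq\lambda$, $a\in\{u_\mu,\overline{u_\mu}\}$ and $c\in\{v_\lambda,\overline{v_\lambda}\}$. Let $z$ be one of the functions
\[
av_\lambda, \qquad R(a\,\cL v_\lambda), \qquad R(c\,\cL u_\mu).
\]
Then $z_\kappa=0$ for $\kappa>8\lambda$, while for $\kappa\leq8\lambda$
\begin{equation} \label{dy}
\|z_\kappa\|_{F_\kappa}\les\frac\lambda\kappa\,\mu^{\frac n2+6\eta}\|u_\mu\|_{F_\mu}\|v_\lambda\|_{F_\lambda}.
\end{equation}
\end{p1}

\begin{proof}
The first claim follows by adding the Fourier supports. Normalize $\|u_\mu\|_{F_\mu}=\|v_\lambda\|_{F_\lambda}=1$, and put
\[
\alpha=\mu^{\frac n2+2\eta}, \qquad D=32\mu\lambda\geq4\kappa .
\]
By Lemma \ref{lmax}, $\|\hat a\|_{L^1}\les\alpha$ and $\|a\|_M\les\alpha\mu^{-\q}$.

Adding a point $(\xi_1,\tau_1)$ of the support of $\hat a$ to a point $(\xi_2,\tau_2)$ with $|\xi_2|\leq2\lambda$ changes the modulation by
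\[
\big|\tau_1-|\xi_1|^2-2\xi_1\cdot\xi_2\big|\leq D/2 .
\]
So the old and the new modulation are comparable as soon as one of them exceeds $D$ in size. If $\hat g$ is supported in $|\xi|\leq2\lambda$ and $|\beta|\leq1$, Young's inequality therefore gives
\begin{equation} \label{mod}
\|(ag)^{>D}\|_{X^{0,\beta}}+\|a\,g^{>D}\|_{X^{0,\beta}}\les\alpha\|g\|_{X^{0,\beta}}.
\end{equation}

\smallskip
{\bf Case 1: $z=av_\lambda$.} By \eqref{hol} and \eqref{mod},
\[
\|z\|_2\leq\|a\|_M\|v_\lambda\|_S\les\alpha D^{-\q}, \qquad
\|z\|_{X^{0,b}}\les D^b\|z\|_2+\alpha\lambda^\eta\les\alpha D^\eta .
\]
Hence \eqref{o1} yields $\|z_\kappa\|_{F_\kappa}\les\alpha(D/\kappa)^\eta$, which implies \eqref{dy}.

\smallskip
{\bf Case 2: $z=R(ag)$ with $g=\cL v_\lambda$.} Here $\|g\|_{X^{0,b-1}}\leq\lambda^\eta$. Write $z=Rh+w$, where $h=a\,g^{\leq D}$ and $w=R(a\,g^{>D})$. Then $h=h^{\leq2D}$, and by \eqref{hol}
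\[
\|h\|_N\leq\|a\|_M\|g^{\leq D}\|_2\les\alpha\mu^{-\q}D^{1-b}\lambda^\eta\approx\alpha\lambda^bD^{-\eta}.
\]
Hence \eqref{o2} yields $\|Rh_\kappa\|_{F_\kappa}\les\alpha(\lambda/\kappa)^b$. On the support of $\hat w$ we have $|\sigma|\geq D/2\geq\kappa$, so by \eqref{mod}
\[
\kappa^b\|w\|_2\les\|w\|_{X^{0,b}}=\|a\,g^{>D}\|_{X^{0,b-1}}\les\alpha\lambda^\eta .
\]
Hence \eqref{o1} yields $\|w_\kappa\|_{F_\kappa}\les\alpha(\lambda/\kappa)^\eta$.

\smallskip
{\bf Case 3: $z=R(cf)$ with $f=\cL u_\mu$.} By \eqref{Lu}, $\|f\|_2\les\mu$. Bernstein's inequality, in $(x',t)$ and in $x$ respectively, gives $\|f\|_M\les\mu^{\frac{n+3}2}$ and $\|f\|_{L^2_tL^n_x}\les\mu^{\frac n2}$. By \eqref{hol} and \eqref{str},
\[
\|cf\|_2\les\mu^{\frac n2}(\mu^3/\lambda)^{\q}, \qquad
\|cf\|_{X^{0,-b}}\les\|v_\lambda\|_{L^4_tL^q_x}\|f\|_{L^2_tL^n_x}\les\mu^{\frac n2}\lambda^\eta .
\]
Let $\theta=2\eta/b$, so that $b-1=-b(1-\theta)$ and $2\eta\leq\theta\leq4\eta$. By H\"older's inequality on the Fourier side,
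\[
\|z\|_{X^{0,b}}=\|cf\|_{X^{0,b-1}}\les\|cf\|_2^\theta\,\|cf\|_{X^{0,-b}}^{1-\theta}\les\mu^{\frac n2+\frac{3\theta}2}\lambda^{\eta-\frac\theta2}\leq\mu^{\frac n2+6\eta}.
\]
We conclude by \eqref{o1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bil}]
Expand both factors in \eqref{A} and \eqref{M} dyadically. The double series converge absolutely in $L^2$, by Lemma \ref{lmax} and \eqref{Lu}. Split each of them in two, according to which factor has the higher frequency. Up to exchanging the names of $u$ and $v$, each half is a sum $\Sigma$ of terms covered by Proposition \ref{pdy}. Thus
\[
\kappa^s\|\Sigma_\kappa\|_{F_\kappa}\les\Big(\sum_\mu\mu^{\frac n2+6\eta}\|u_\mu\|_{F_\mu}\Big)\sum_{\lambda\geq\kappa/8}\Big(\frac\kappa\lambda\Big)^{s-1}\lambda^s\|v_\lambda\|_{F_\lambda}.
\]
The first factor is $\les\|u\|_{F^s}$ because $s>\frac n2+6\eta$. The $\ell^2_\kappa$ norm of the second is $\les\|v\|_{F^s}$ because $s>1$.
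\end{proof}

\section{Existence and Uniqueness} \label{fix}

\subsection{The fixed point argument}

Let $A_uv=R(u\,\cL v)$ and
\[
B(u,v)=\q\big(A_uv+A_vu-uv-iR(uv)\big).
\]
The operator $R$ maps $F^s\subset X^{s,0}$ to $X^{s,1}\subset F^s$. By Theorem \ref{bil}, $B$ is a bounded bilinear map on $F^s$, and $A_u$, $A_{\bar u}$ are operators on $F^s$ of norm $\les\|u\|_{F^s}$. The identity \eqref{null} says that $\cL B(u,v)=\nabla u\cdot\nabla v$. It extends from finite sums of dyadic pieces to all $u,v\in F^s$ by continuity.

Write $Q(u,\bar u)=\sum c_{jk}u^j\bar u^k$, where $|c_{jk}|\leq C^{j+k+1}$, and define
\begin{equation} \label{G}
G(u)=\sum_{j,k\geq0}c_{jk}\,A_u^jA_{\bar u}^kB(u,u).
\end{equation}
On a small ball of $F^s$ the series converges, and taking differences in one factor at a time gives
\begin{equation} \label{lip}
\|G(u)-G(v)\|_{F^s}\les(\|u\|_{F^s}+\|v\|_{F^s})\|u-v\|_{F^s}.
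\end{equation}
Since $\cL A_u=u\cL$, $\cL:F^s\to L^2$ is bounded and $F^s\subset L^\infty$, we have $\cL G(u)=\cN(u)$. Set
\[
\Phi(u)=G(u)+E(u_0,G(u)).
\]
By Lemma \ref{ldata},
\begin{equation} \label{phi}
\Phi(u)(0)=u_0, \qquad L\Phi(u)=\cN(u)\quad\mbox{for } 0<t<T .
\end{equation}
By \eqref{le} and \eqref{lip}, if $\delta$ is small then $\Phi$ maps a ball of radius $C\delta$ in $F^s$ to itself, with Lipschitz constant $\q$. Its fixed point $u$ lies in $C([0,T];H^s)$ and solves \eqref{E}. If $u'$ is the fixed point for the data $u_0'$, the same estimates give
\begin{equation} \label{dep}
\|u-u'\|_{L^\infty_tH^s_x}\les\|u-u'\|_{F^s}\les\|u_0-u_0'\|_{H^s}.
\end{equation}

\subsection{Uniqueness}

By \eqref{emb}, $u\in X^{r,b}$. We show that it is the only solution in this space, with no restriction on the norm.

\begin{p1} \label{pun}
If $\delta$ is small and $\tilde u\in X^{r,b}$ solves \eqref{E} on $[0,T]$, then $\tilde u=u$ on $[0,T]$.
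\end{p1}

\begin{proof}
Both functions are continuous with values in $H^r$. Let $[0,t_0]$ be the largest initial subinterval of $[0,T]$ on which they agree, and suppose that $t_0<T$. We claim that
\begin{equation} \label{cut}
w=\mathbf{1}_{t>t_0}(\tilde u-u)\in X^{r,b}.
\end{equation}

Assume \eqref{cut} for the moment. By \eqref{par}, the estimates \eqref{le} and \eqref{lip} hold with $r$ in place of $s$. So $\Phi$ has Lipschitz constant $\q$ on a ball of some fixed radius $2c_0$ in $F^r$, and we may assume that $\|u\|_{F^r}\leq c_0$. Translations are continuous in $X^{r,b}\subset F^r$. Hence, for small $\e>0$, the function
\[
v^0(t)=u(t)+w(t)-w(t-\e)
\]
satisfies $\|v^0-u\|_{F^r}\leq c_0$, and the iterates $v^{m+1}=\Phi(v^m)$ converge to $u$ in $F^r$. On the other hand $v^0=\tilde u$ on $[0,t_0+\e]$. By \eqref{phi} and uniqueness for the linear equation, the same is true of every $v^m$. Thus $u=\tilde u$ on $[0,t_0+\e]$, a contradiction.

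To prove \eqref{cut} we use a standard fact about Sobolev functions with values in a Hilbert space \cite[Chapter 1, \S 11]{lm}. If $k\geq0$ is an integer, $k+\q<\gamma<k+\frac32$, and $W\in H^\gamma_t$ vanishes at $t_0$ together with its first $k$ derivatives, then $\mathbf{1}_{t>t_0}W\in H^\gamma_t$. By \eqref{int}, we must apply this to $W=U(-t)(\tilde u-u)$ in $H^b_tH^r_x$ and in $H_t^{b+r/2}L^2_x$. For the first space we need only $W(t_0)=0$. For the second, \eqref{par} shows that $k=\lfloor r/2\rfloor$ and $W\in C^k_tL^2_x$. It is therefore enough to check that
\begin{equation} \label{van}
\|W(t)\|_{H^{r-2j}}=o\big((t-t_0)^j\big)\quad\mbox{as } t\downarrow t_0, \qquad 0\leq j\leq k .
\end{equation}

For $j=0$ this is continuity. Recall the product law $H^{s_1}\cdot H^{s_2}\subset H^{s_3}$, valid when $0\leq s_3\leq\min(s_1,s_2)$ and $s_3<s_1+s_2-\frac n2$. For $2\leq m\leq r$ it shows that $H^r$ acts by multiplication on $H^m$ and $H^{m-2}$, and that $H^{r-1}\cdot H^{m-1}$ and $H^{r-2}\cdot H^m$ lie in $H^{m-2}$. Near $t_0$ both solutions are small in $H^r$, so expanding $Q$ gives
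\[
\|\partial_tW\|_{H^{m-2}}=\|\cN(\tilde u)-\cN(u)\|_{H^{m-2}}\les\|W\|_{H^m}, \qquad 2\leq m\leq r .
\]
Now \eqref{van} follows by integration and induction on $j$.
\end{proof}

\section{Estimates involving $Y$ spaces} \label{ys}

It remains to compare our spaces with $Z^s$. We recall its definition from \cite{be1}, up to equivalence of norms. Let $(\phi_k)_{k\in\Z^n}$ be a partition of unity in $\xi$, with uniformly bounded derivatives and with $\phi_k$ supported in $|\xi-k|\les1$. We use the same letter for a symbol and for its Fourier multiplier. If $I^m$ is the unit cube centered at $m\in\Z^n$, set
\[
\|v\|_{Y_k}^2=\sum_{m\in\Z^n,\ l\in\Z}\ \sup_{l\leq t\leq l+1}\int_{I^m-2tk}|v|^2dx, \qquad
\|v\|_{Y^s}^2=\sum_k\langle k\rangle^{2s}\|\phi_kv\|_{Y_k}^2 .
\]
Let $\|v\|_{X^{s,\q,p}}^2=\sum_\lambda\lambda^{2s}\|v_\lambda\|_{B_p}^2$. Let $\pi=\sum_\lambda\tilde p_\lambda\,\chi(|\sigma|/\lambda)$, where $\tilde p_\lambda$ is defined like $p_\lambda$, with $(|\tau|+|\xi|^2)^{\q}$ in place of $\rho$. Then
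\[
\|v\|_{Z^s}=\|(1-\pi)v\|_{X^{s,\q,1}}+\|\pi v\|_{X^{s,\q,\infty}}+\|\pi v\|_{Y^s}.
\]
We use three properties of $\pi$. It is bounded together with its $\xi$-derivatives, it is supported in $|\sigma|\les\langle\rho\rangle$, and $1-\pi$ is supported in $|\sigma|\gtrsim\langle\rho\rangle$. In particular $\langle\xi\rangle\approx\langle\rho\rangle$ on the support of $\pi$, whence
\begin{equation} \label{zs}
\|v\|_{Z^s}^2\les\sum_\kappa\kappa^{2s}\|v_\kappa\|_{Z^0}^2 .
\end{equation}

\begin{p1} \label{pz}
The bounds \eqref{o1} and \eqref{o2} remain true with $Z^0$ in place of $F_\kappa$.
\end{p1}

\begin{proof}
The first term of the norm is already controlled, since
\[
\|(1-\pi)v_\kappa\|_{B_1}\les\kappa^{-\eta}\|v_\kappa\|_{X^{0,b}}\leq\|v_\kappa\|_{F_\kappa}.
\]
For the other two terms it suffices, as in the proof of Proposition \ref{pout}, to obtain the bound $\|w\|_{B_1}$ in a) and the bound $\kappa^{-\q}\|h\|_N$ in b). For the $B_\infty$ norm the former is trivial and the latter is \eqref{s3}. We are left with $Y^0$.

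Let $v\in L^2$ have compact Fourier support, contained in $|\xi-k|\les1$. From $L=i(\partial_t-2k\cdot\nabla)-|k|^2-(\nabla-ik)^2$ we get
\[
(\partial_t-2k\cdot\nabla)|v|^2=2\operatorname{Im}\big[\bar v\,\big(\cL v-iv+(\nabla-ik)^2v\big)\big].
\]
Apply the inequality $\sup_{[l,l+1]}|y|\leq\int_l^{l+1}(|y|+|y'|)$ to the mass in each moving cube, and sum. Since $\|(\nabla-ik)^2v\|_2\les\|v\|_2$, we find
\begin{equation} \label{y}
\|v\|_{Y_k}^2\les\|v\|_2^2+\iint|v|\,|\cL v|\,dxdt .
\end{equation}
This gives $\|\pi w_\kappa^{(d)}\|_{Y^0}\les d^{\q}\|w^{(d)}\|_2$, which settles a).

For b), let $V=Rh_\kappa$ and $m_k=\phi_k\pi$. By \eqref{y} and \eqref{s2}, we need only show that
\begin{equation} \label{y2}
\sum_k\iint|m_kV|\,|m_kh_\kappa|\,dxdt\les\kappa^{-1}\|h\|_N^2 .
\end{equation}
If $\kappa\les1$, this follows from \eqref{s2} and $\|h_\kappa\|_2\les\|V\|_2$. If $\kappa$ is large, then each contributing $k$ has a coordinate with $|k_j|\approx\kappa$. We fix $j$ and sum over these $k$ only.

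On the support of $m_k$ we have $\xi'=k'+O(1)$ and $\tau=|k|^2+O(\kappa)$. So for given $(\xi',\tau)$ only $O(1)$ of the symbols $m_k$ are nonzero, and each of them is a bump function of unit width in $\xi_j$. Their inverse Fourier transforms in $\xi_j$ thus have $\ell^2_k$ norm $O(\langle x_j\rangle^{-2})$, uniformly in $(\xi',\tau)$. By Plancherel's theorem in $(x',t)$ and Young's inequality in $x_j$,
\[
\Big\|\Big(\sum_k|m_kf|^2\Big)^{\q}\Big\|_{L_j^{p,2}}\les\|f\|_{L_j^{p,2}}, \qquad p=1,\infty .
\]
The same holds for the symbols $\kappa m_k/\xi_j$. Hence the contribution of these $k$ to \eqref{y2} is
\[
\les\kappa^{-1}\|\partial_jV\|_{L_j^{\infty,2}}\|h_\kappa\|_{L_j^{1,2}},
\]
and \eqref{s1} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
In Proposition \ref{pdy} the norm of $z_\kappa$ was estimated only through \eqref{o1} and \eqref{o2}. By Proposition \ref{pz} and \eqref{zs}, the estimates \eqref{A} and \eqref{M} therefore hold with $Z^s$ norms on the left and $F^s$ norms on the right. For the same reason $X^{s,b}\subset Z^s$, so that $R$ maps $F^s$ to $Z^s$. Using these bounds for the outermost operation in each term of \eqref{G}, we obtain \eqref{lip} with $Z^s$ on the left. Since $u=G(u)+E(u_0,G(u))$, the estimates \eqref{le} and \eqref{dep} give
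\[
\|u-u'\|_{Z^s}\les\|u_0-u_0'\|_{H^s}+\|u-u'\|_{F^s}\les\|u_0-u_0'\|_{H^s}.
\]
Taking $u_0'=0$ shows that $u\in Z^s$. Together with \eqref{dep}, this proves existence and Lipschitz dependence.

Finally, $\langle\sigma\rangle\les\lambda^2$ at frequency $\lambda$, so $\|v_\lambda\|_{X^{0,b}}\les\lambda^{2\eta}\|v_\lambda\|_{B_\infty}$. Hence $Z^s\subset X^{s-2\eta,b}\subset X^{r,b}$, and uniqueness follows from Proposition \ref{pun}.
\end{proof}

\end{document}
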